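\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\rd}{\partial}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gh}{{\hat g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}

\title{Spectral curve and Hamiltonian structure of isomonodromic
systems of arbitrary rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
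\maketitle

\begin{abstract}
Takasaki wrote the isomonodromic SU(2) Calogero-Gaudin system as a
non-autonomous Hamiltonian system of points on its spectral curve.
We extend this result to connections of any rank on a compact Riemann
surface of any genus, with non-resonant poles of any order. The times
are the positions of the poles, the irregular types and the moduli of
the surface. The $L$-matrix is obtained by subtracting the connection
defined by the Szeg\H{o} kernel. The Hamiltonians in the spectral Darboux
coordinates are given in closed form by the Cauchy kernel of the
spectral curve. The same flows are also exactly Hamiltonian in the
action-angle variables of the Hitchin system. There the Hamiltonians
differ from the isospectral ones by first and second logarithmic
derivatives of a theta function. The method also applies to the SU($n$)
Calogero-Gaudin system, and returns Takasaki's Hamiltonians for $n=2$.
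\end{abstract}

\section{Introduction}

The idea of describing an isomonodromic deformation by a few moving
points goes back to R.~Fuchs and to Garnier \cite{Ga}, who followed the
apparent singularities of a second order equation on the sphere.
Okamoto \cite{Ok} put their equations in Hamiltonian form. For a
$2\times2$ system
\[
  \frac{dY}{dz}=L(z)Y,
\]
the canonical variables are the zeros $\lambda_k$ of $L_{12}(z)$ and
the values $\mu_k=L_{11}(\lambda_k)$. Harnad and Wisse \cite{HW}
recognized them as the spectral Darboux coordinates of Adams, Harnad
and Hurtubise \cite{AHH}. The pairs $(\lambda_k,\mu_k)$ are points of
the spectral curve $\det(w-L(z))=0$, and they separate the variables of
the isospectral flows.

Takasaki \cite{Ta} carried this picture over to a torus. He showed that
the system of Korotkin and Samtleben \cite{KS} is Hamiltonian in
spectral Darboux coordinates, and he calculated the Hamiltonians.
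They are the isospectral Hamiltonians plus a correction, which is
present because the change of variables depends on the times. His
theorem concerns rank two, genus one and simple poles, and the times are
the positions of the poles.

Explicit Hamiltonians of this kind have mostly been sought through
apparent singularities. In rank two, Iwasaki \cite{Iw} had treated
Fuchsian equations in any genus. Kawai \cite{Ka} included the modulus
of a torus, and Komyo \cite{Kom} and Marchal, Orantin and Alameddine
\cite{MOA} included irregular poles on the sphere. Dubrovin and
Mazzocco \cite{DM} treated the Schlesinger system of any rank. On a
fixed surface of higher genus, the symplectic geometry of apparent
singularities is developed in \cite{KLSS,DDX,CX}. However, from rank
three on, apparent singularities and spectral Darboux coordinates are
different functions on the phase space \cite[Section 5]{DM}. These
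works therefore do not tell how the spectral curve and the points on it
move in higher rank.

A second line of work establishes the Hamiltonian nature of
isomonodromic deformations in any rank and genus, in variables that
describe the vector bundle. It includes the papers of Levin and
Olshanetsky \cite{LO}, Krichever \cite{Kr} and Hurtubise \cite{Hu}. On
the isospectral side, spectral Darboux coordinates are known for Hitchin
systems \cite{GNR}. Bertola, Korotkin and Sasani \cite{BKS} constructed
action-angle variables for rational $L$-matrices with fixed simple poles
from the Szeg\H{o} kernel of the spectral curve. The isomonodromic motion
of the spectral curve has been studied asymptotically, by Whitham
equations \cite{TaW,Kr}.

In this paper we obtain the exact equations of motion of the spectral
data in any rank and genus, for non-resonant poles of any order and for
all the times. Theorem 1 gives the Hamiltonians in spectral Darboux
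coordinates. Theorem 2 gives them in the action-angle variables $(a,e)$
of the isospectral system:
\[
  \widehat H=\calH
  -\sum_\alpha\frac{\rd\calH}{\rd a_\alpha}
     \frac{\rd\log\theta(e)}{\rd e_\alpha}
  -\frac{1}{4\pi\ii}\sum_{l,l'}\frac{\rd\tau_{ll'}}{\rd t}\,
     \rd_{U_l}\rd_{U_{l'}}\log\theta(e).
\]
Here $\calH$ is the isospectral Hamiltonian attached to the time $t$,
$\theta$ is the theta function of the spectral curve, $\tau$ is the
period matrix of the base curve, and the $U_l$ are integer vectors.
Theorem 3 treats the SU($n$) Calogero-Gaudin system and reduces to the
theorem of \cite{Ta} for $n=2$. Like that theorem, our results are local
statements at generic points of the phase space.

Several tools are borrowed. The two-form of Section III is a version of
Krichever's \cite{Kr}, and its evaluation by residues on the spectral
curve follows Krichever and Phong \cite{KP}. Subtracting a reference
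connection in order to get a spectrum is the idea of \cite{Kr,Hu}. The
connection defined by the Szeg\H{o} kernel and its symplectic properties
are studied in \cite{BB,BH,BHR,BNRu}, and we claim no novelty for
Lemma 3. For rational matrices, the normalization of eigenvectors in
Section IV is that of \cite{Ko,BE,BKS}. What is new is the calculation
of the time-dependent part of the two-form in terms of the spectral data.

The plan of the paper is the following. Section II defines the
$L$-matrix. Section III introduces a two-form that annihilates the
isomonodromic flows. Section IV rewrites this form in terms of the
spectral curve. Section V makes the Hamiltonians explicit and contains
Theorems 1 and 2. Section VI deals with the Calogero-Gaudin system, and
Section VII collects concluding remarks. Two calculations are placed in
Appendices.

\section{Connections and $L$-matrix}

\subsection{Poles and times}

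Let $C$ be a compact Riemann surface of genus $g$, $K$ its canonical
bundle and $\kappa$ a square root of $K$. Let $x_1,\ldots,x_N$
($N\ge1$) be distinct marked points, and $\xi_j$ a local coordinate that
vanishes at $x_j$. We fix a divisor $D=\sum_j m_jx_j$ with $m_j\ge0$ and
$2g-2+\deg D>0$. If $m_j\ge1$, we attach to $x_j$ a diagonal
$n\times n$ matrix
\begin{equation}
  T_j=\sum_{l=1}^{m_j-1}T_{j,l}\,\xi_j^{-l}+\Theta_j\log\xi_j .
\end{equation}
We assume that it is non-resonant. This means that $T_{j,m_j-1}$ has
distinct entries if $m_j\ge2$, and that the entries of $\Theta_j$ are
distinct modulo $\mathbb Z$ if $m_j=1$. If $m_j=0$, we put $T_j=0$ and
$\Theta_j=0$. We also assume $\sum_j\Tr\Theta_j=0$.

We consider a vector bundle $E$ of rank $n$ with a connection $\nabla$
whose poles are bounded by $D$. In a local frame its horizontal sections
satisfy $Y'=AY$. The prime is the derivative in the local coordinate,
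and we identify differentials with their coefficients in that
coordinate. We require that there be a formal solution
\begin{equation}
  \Psi_j=G_j\,e^{T_j},\qquad G_j\in GL_n(\mathbb C[[\xi_j]]),
  \label{formal}
\end{equation}
at each $x_j$. Then $\deg E=0$.

The data $C,x_j,\xi_j,T_{j,l}$ may depend holomorphically, in an
arbitrary way, on a finite number of times. The $m_j$ and $\Theta_j$ are
constant. Since Hamilton's equations concern each time separately, we
let $t$ be any one of them and freeze the others. A dot stands for
$\rd/\rd t$ with the local coordinate fixed.

We choose a meromorphic vector field $V$ on the family of curves that
projects to $\rd/\rd t$ and has poles only at the marked points. It
exists because $H^1(K^{-1}(mx_1))=0$ for large $m$. In a local
coordinate $z$ we write
\begin{equation}
  V=\rd_t+v\,\rd_z ,
\end{equation}
and $v_j$ denotes the function $v$ for $z=\xi_j$. For example, suppose
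that $\xi_j=z-t_j$ on a sphere or a torus, and that $V=\rd/\rd t_1$ at
fixed $z$. Then $v_1=-1$, and the other $v_j$ vanish.

\subsection{Szeg\H{o} kernel and $L$-matrix}

The bundle $E\otimes\kappa$ has Euler characteristic zero. We make the
generic assumption
\begin{equation}
  H^0(C,E\otimes\kappa)=0 .
  \label{generic}
\end{equation}
There is then a unique section $S(x,y)$ of
$(E\otimes\kappa)\boxtimes(E^*\otimes\kappa)$ that is holomorphic off
the diagonal and has the local form
\begin{equation}
  S(\xi,\tilde\xi)=\frac{I}{\xi-\tilde\xi}+r(\xi,\tilde\xi),
  \qquad r\ \text{holomorphic}.
  \label{szego}
\end{equation}
This is the Szeg\H{o} kernel of $E$ \cite{BB}. Under a change of frame,
$A^0(\xi)=r(\xi,\xi)$ transforms as a connection matrix. It defines a
connection $\nabla^0=d-A^0$ without poles. Our $L$-matrix is
\begin{equation}
  L=A-A^0\in H^0(C,\operatorname{End}E\otimes K(D)).
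\end{equation}
On the sphere, (\ref{generic}) says that $E$ is trivial, and $L$ is the
usual rational matrix.

We shall also need the next coefficient of the kernel,
\begin{equation}
  \chi(\xi)=\frac12\Tr\bigl(r^2-\rd_\xi r+\rd_{\tilde\xi}r\bigr)
     \Big|_{\tilde\xi=\xi}
  =\frac12\lim_{\tilde\xi\to\xi}
   \Bigl(\Tr S(\xi,\tilde\xi)S(\tilde\xi,\xi)
      +\frac{n}{(\xi-\tilde\xi)^2}\Bigr).
  \label{chi}
\end{equation}
The second expression shows that $\chi$ does not depend on the frame.

\section{Lax equation and two-form}

\subsection{Lax equation}

A family $(E,\nabla)$ is isomonodromic if $\nabla$ extends to a flat
meromorphic connection on the family of curves, with poles only at the
marked points. In a local frame this gives the Lax equation
\begin{equation}
  \dot A=\nabla M,\qquad \nabla M:=M'-[A,M],
  \label{lax}
\end{equation}
with a meromorphic matrix $M$. We use the standard fact that every
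connection of the above type extends to an isomonodromic family for
nearby values of the times. The family is obtained by keeping the
monodromy and the Stokes matrices fixed; see \cite{JMU} for the sphere
and \cite{Kr,Hu,BHH} for general $C$.

\subsection{Two-form}

Let $\calM$ be a small polydisc that carries a holomorphic function $t$
and a holomorphic family $(E,\nabla)$. Local coordinates of $C$ will
depend on a point of $\calM$ only through $t$. Let $\delta$ be the
exterior differential of $\calM$ with the local coordinate fixed. On a
differential $f$ of weight $k$ we define
\begin{equation}
  \td f=\delta f+(vf'+kv'f)\,\delta t .
\end{equation}
Its $\delta t$ component is the Lie derivative along $V$. Hence $\td$
does not depend on the coordinate, and $\td^2=0$.

The complement of the marked points in the family of curves over $\calM$
is a Stein manifold with the homotopy type of a graph. By Grauert's Oka
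principle, $E$ has a holomorphic frame there. We call it the global
frame, and write $\tilde A$ for the connection matrix in it. We also
choose a holomorphic local frame near each $x_j$. Global and local
components are related by $\tilde Y=R_jY$, where $R_j$ is holomorphic and
invertible in a punctured disc.

Near $x_j$ we define the matrix-valued one-forms
\begin{equation}
  X_j=R_j^{-1}\td R_j,\qquad
  Z_j=X_j+v_jA\,\delta t,\qquad
  M_j=\delta\Psi_j\,\Psi_j^{-1}.
\end{equation}
Since $\Theta_j$ is constant, $M_j$ is a formal Laurent series.
Differentiating $\Psi_j'=A\Psi_j$ and
$\tilde A=R_jAR_j^{-1}+R_j'R_j^{-1}$ gives
\begin{equation}
  \delta A=\nabla M_j,\qquad
  \td\tilde A=R_j(\delta A+\nabla Z_j)R_j^{-1}.
  \label{variation}
\end{equation}
We now put
\begin{equation}
  \Omega(\nabla)=\sum_{j=1}^N\Omega_j,\qquad
  \Omega_j=\Res_{x_j}\Tr\Bigl(\frac12M_j\wedge\delta A
     +Z_j\wedge\delta A+\frac12Z_j\wedge\nabla Z_j\Bigr).
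  \label{Omega}
\end{equation}
The first term involves only formal Laurent series, and the other two
involve only convergent ones. Integration by parts gives
\begin{equation}
  \Res\Tr(B_1\nabla B_2)=-\Res\Tr(B_2\nabla B_1).
  \label{parts}
\end{equation}
Thus $\Omega_j$ is the expanded form of
$\frac12\Res\Tr(M_j+Z_j)\wedge\nabla(M_j+Z_j)$. A change of the local
frame conjugates $M_j$ and $Z_j$ and moves a holomorphic term from one to
the other. A different choice of $G_j$ adds to $M_j$ a term annihilated
by $\nabla$. By (\ref{parts}), neither change affects $\Omega_j$.

\begin{lemma}
The velocity vector of an isomonodromic curve in $\calM$ lies in the
kernel of $\Omega(\nabla)$.
\end{lemma}

\begin{proof}
Let a subscript $1$ denote evaluation on the velocity, and a subscript
$2$ evaluation on any other tangent vector. We drop the index $j$. Let
$M^\circ$ be the meromorphic matrix of (\ref{lax}) in the local frame, so
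that $\nabla M^\circ=\delta_1A=\nabla M_1$. The component along $V$ of
the flat connection, written in the global frame, is a matrix $\tilde M$
that is holomorphic off the marked points. Near $x_j$ it equals
$R(M^\circ+Z_1)R^{-1}$. By (\ref{parts}) and (\ref{variation}), the value
of $\Omega_j$ on the two vectors is
\begin{align*}
  &\Res\Tr\bigl(-M_2\nabla M^\circ+Z_1\delta_2A
      -Z_2\nabla M^\circ+Z_1\nabla Z_2\bigr)\\
  &\qquad=\Res\Tr(M^\circ+Z_1)(\delta_2A+\nabla Z_2)
   =\Res\Tr\tilde M\,\td_2\tilde A .
\end{align*}
The differential $\Tr\tilde M\,\td_2\tilde A$ is holomorphic on $C$ off
the marked points, so its residues sum to zero.
\end{proof}

\subsection{Potential of two-form}

The next two lemmas are proved in Appendices A and B.

\begin{lemma}
\[
  \Omega_j=-\delta\Res_{x_j}\Tr\Bigl(T_j'G_j^{-1}\delta G_j+X_jA
     +\frac12v_jA^2\,\delta t\Bigr)
     +\frac12\Res_{x_j}\Tr X_j\wedge X_j' .
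\]
\end{lemma}

Definition (\ref{Omega}) and Lemma 2 apply as well to a connection
without poles, for which all $T_j$ are zero.

\begin{lemma}
For the connection defined by the Szeg\H{o} kernel,
\[
  \Omega(\nabla^0)=-\delta\Bigl(\sum_j\Res_{x_j}v_j\chi\ \delta t\Bigr),
\]
where $\chi$ is calculated in the coordinate $\xi_j$.
\end{lemma}

\section{Spectral curve and canonical variables}

\subsection{Spectral curve}

The spectral curve $\pi:\Gamma\to C$ is defined in the total space of
$K(D)$ by
\begin{equation}
  F(w)=\det(w-L)=0 .
\end{equation}
We assume that $\Gamma$ is smooth and unramified over the marked points.
The latter is automatic where $m_j\ge1$. The curve is connected because
$\deg K(D)>0$, and $w$ is a meromorphic differential on it. We write
$F_w=\rd F/\rd w$, and $x^{(1)},\ldots,x^{(n)}$ for the points above $x$.

By (\ref{formal}), $L-G_jT_j'G_j^{-1}$ has no pole at $x_j$. The branches
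of $w$ therefore have the same polar parts as the entries of $T_j'$.
Since the leading coefficients are distinct, this amounts to prescribing
the restriction of $F$ to $D$. Thus $F$ varies in an affine space
modelled on $\bigoplus_{i=1}^nH^0(K\otimes K(D)^{i-1})$. We use two
standard facts \cite{BNR,Ma}.
\begin{enumerate}
\item The map
\begin{equation}
  (c_1,\ldots,c_n)\longmapsto\frac{1}{F_w}\sum_{i=1}^nc_iw^{n-i}
  \label{holdiff}
\end{equation}
is an isomorphism of this vector space onto the space of holomorphic
differentials on $\Gamma$. The genus of $\Gamma$ is
$\gh=n^2(g-1)+1+\frac12n(n-1)\deg D$.
\item The pairs $(E,L)$ with spectral curve $\Gamma$ correspond to the
line bundles $\calL$ on $\Gamma$. The correspondence is
$E\otimes\kappa=\pi_*\calL$, with $L$ acting as multiplication by $w$.
\end{enumerate}
In our case $\deg\calL=\gh-1$ and $H^0(\calL)=0$. Conversely, every such
pair $(\Gamma,\calL)$ gives a connection $\nabla^0-L$ that satisfies
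(\ref{formal}); see Appendix A.

Choose a canonical homology basis of $C$, with $\calA$-cycles
$\calA^C_l$, normalized differentials $\omega_l$ and period matrix
$\tau$. The cycles $\pi^{-1}(\calA_l^C)$ have zero intersection numbers
with each other. We can therefore choose a canonical basis
$\calA_\alpha,\calB_\alpha$ on $\Gamma$ such that, in homology,
\begin{equation}
  \pi^{-1}(\calA^C_l)=\sum_{\alpha=1}^{\gh}U_{\alpha l}\,\calA_\alpha,
  \qquad U_{\alpha l}\in\mathbb Z .
  \label{adapted}
\end{equation}
Let $u_\alpha$, $\theta$ and $\calE(P,Q)$ be the normalized holomorphic
differentials, the theta function and the prime form of $\Gamma$. Our
sign convention is $\calE(P,Q)\sim\xi(P)-\xi(Q)$.

The action variables are
\begin{equation}
  a_\alpha=\oint_{\calA_\alpha}w .
\end{equation}
By the first fact they are local coordinates on the space of spectral
curves, and $\rd w/\rd a_\alpha=u_\alpha$. To define the angle variables
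$e_\alpha$, write $\calL$ as the spin bundle of characteristic zero
twisted by the flat bundle with multipliers $1$ along $\calA_\alpha$ and
$\exp(2\pi\ii e_\alpha)$ along $\calB_\alpha$. Then $\theta(e)\ne0$, and
the Szeg\H{o} kernel of $\calL$ is \cite{Fay}
\begin{equation}
  S_\Gamma(P,Q)=\frac{\theta\bigl(\int_Q^Pu-e\bigr)}
                     {\theta(e)\,\calE(P,Q)} .
  \label{SGamma}
\end{equation}
We take for $\calM$ a polydisc with coordinates $(a,e,t)$.

We shall use Riemann's bilinear relation in the following form. Let
$\varrho$ be a function on $\Gamma$ with isolated singularities and with
additive periods $0$ along $\calA_\alpha$ and $\varpi_\alpha$ along
$\calB_\alpha$. Then, on the surface cut along these cycles,
\begin{equation}
  \sum\Res\varrho\,w=-\frac1{2\pi\ii}\sum_\alpha\varpi_\alpha a_\alpha .
  \label{bilinear}
\end{equation}

\subsection{Frame of eigenvectors}

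Let $z$ be a local coordinate away from the branch points. A local
section of $E$, multiplied by $\sqrt{dz}$, is a section of $\calL$. It
can therefore be written $y(P)\sqrt{dz}$. The function $y$ does not
depend on $z$, and is defined up to signs and the above multipliers. The
numbers $y(x^{(1)}),\ldots,y(x^{(n)})$ are the components of the section
in a frame of eigenvectors of $L$, which we call the eigenframe.

In this frame the entries of $S(x,\tilde x)$ are
$S_\Gamma(x^{(i)},\tilde x^{(i')})$. Indeed, for fixed $\tilde x$ the
columns of both matrices are sections of $E\otimes\kappa$ with the same
polar part, so they agree by (\ref{generic}). Expanding (\ref{SGamma}) at
$P=Q$, we see that the diagonal entries of $A^0$ in the eigenframe are
the branches of the holomorphic differential
\begin{equation}
  b=-\sum_\alpha u_\alpha\,\frac{\rd\log\theta(e)}{\rd e_\alpha}.
  \label{b}
\end{equation}

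Let the column $\psi(P)$ be the vector of the eigenframe belonging to
$P$, written in the global frame. Let $\phi(P)$ be the corresponding row
of the dual frame. Then
\begin{equation}
  \phi\psi=1,\qquad \psi\phi=\adj(w-L)/F_w .
  \label{projector}
\end{equation}
Up to signs, $\phi$ has the multipliers of $\calL$, and $\psi$ has the
inverse ones.

For an expression $f$ defined near the points above the marked points,
we write
\begin{equation}
  \langle f\rangle=\sum_{j=1}^N\sum_{i=1}^n\Res_{x_j^{(i)}}f\,d\xi_j .
\end{equation}
Inside the bracket, everything near $x_j^{(i)}$ is calculated in the
coordinate $\xi_j$. There $v$ means $v_j$, and $T$ means the $i$-th entry
of $T_j$.

\begin{lemma}
$\langle w\,\phi\,\td\psi\rangle=\sum_\alpha a_\alpha\,\delta e_\alpha$.
\end{lemma}

\begin{proof}
The function $\phi\,\td\psi$ has periods $0$ along $\calA_\alpha$ and
$-2\pi\ii\,\delta e_\alpha$ along $\calB_\alpha$. By (\ref{bilinear}), it
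suffices to show that $w\,\phi\,\td\psi$ is holomorphic at the
ramification points.

Near such a point, choose a coordinate $z$ on $C$ for which $v=0$, and a
coordinate $\zeta$ on $\Gamma$. Since $\Gamma$ is smooth, $dz/F_w$ is
holomorphic and non-zero. The entries of $\phi\sqrt{dz}$ are holomorphic
sections of $\calL$ without a common zero. Hence
$\hat\phi=\phi\sqrt{F_w}$ is holomorphic and non-zero. By
(\ref{projector}), $\hat\psi=\psi\sqrt{F_w}$ is holomorphic too.

Let $\tilde A^0$ be the matrix of the Szeg\H{o} connection in the global
frame. Then
\[
  \phi\,d\psi=\hat\phi\tilde A^0\hat\psi\,\frac{dz}{F_w}-b ,
\]
which is holomorphic by (\ref{b}). If $\delta_\zeta$ denotes the
differential at fixed $\zeta$, then
\[
  \phi\,\td\psi\;dz
  =\Bigl(\hat\phi\,\delta_\zeta\hat\psi-\frac12\delta_\zeta F_w\Bigr)
     \frac{dz}{F_w}-(\delta_\zeta z)\,\phi\,d\psi .
\]
Both terms are holomorphic.
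\end{proof}

\subsection{Two-form in action-angle variables}

We define
\begin{equation}
  \calH=-\Bigl\langle\frac12vw^2+\dot Tw\Bigr\rangle,\qquad
  \varepsilon=vw+\dot T .
  \label{calH}
\end{equation}
The function $\calH$ depends only on $a$ and the times. It is the
isospectral Hamiltonian attached to $t$. When $t$ is the position of a
pole, it is the residue of $\frac12\Tr L^2$ at that pole.

The next lemma holds for any holomorphic family of connections
$\nabla^0$ without poles. It is then understood that $L=A-A^0$, and that
$b$ is the diagonal part of $A^0$ in the eigenframe. We shall use this
freedom in Section VI.

\begin{lemma}
\[
  \Omega(\nabla)-\Omega(\nabla^0)
  =-\delta\Bigl(\sum_\alpha a_\alpha\,\delta e_\alpha
     -\bigl(\calH-\langle\varepsilon b\rangle\bigr)\delta t\Bigr).
\]
\end{lemma}

\begin{proof}
Use the eigenframe as the local frame at each $x_j$. Then $L$ is
diagonal, and the diagonal entries of $X_j$ are the branches of
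$\phi\,\td\psi$. The last term of Lemma 2 is the same for both
connections. The difference of the two forms is therefore $-\delta$ of
\begin{equation}
  \sum_j\Res_{x_j}\Tr T_j'G_j^{-1}\delta G_j
  +\langle w\,\phi\,\td\psi\rangle
  +\Bigl\langle\frac12vw^2+vwb\Bigr\rangle\delta t .
  \label{difference}
\end{equation}
The second term is given by Lemma 4. Only points with $m_j\ge1$
contribute to the first term. At these points (see Appendix A),
\begin{equation}
  G_j=\bigl(I+O(\xi_j^{m_j})\bigr)e^{\Lambda},\qquad
  \Lambda=\diag\int_0^{\xi_j}(w+b-T')\,d\xi_j .
  \label{G}
\end{equation}
Since $T_j'$ has a pole of order $m_j$, the first term equals
\[
  \langle T'\delta\Lambda\rangle
  =\delta\langle T'\Lambda\rangle+\langle\dot T\Lambda'\rangle\delta t
  =\delta\langle T'\Lambda\rangle+\langle\dot T(w+b)\rangle\delta t .
\]
In the last step we used that $\dot TT'$ has no residue. Substitution in
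(\ref{difference}) gives the assertion.
\end{proof}

For the Szeg\H{o} connection, Lemmas 3 and 5 give
\begin{equation}
  \Omega(\nabla)=-\delta\Bigl(\sum_\alpha a_\alpha\,\delta e_\alpha
     -\widehat H\,\delta t\Bigr),\qquad
  \widehat H=\calH-\langle\varepsilon b\rangle-\sum_j\Res_{x_j}v_j\chi .
  \label{Hhat}
\end{equation}

\subsection{Spectral Darboux coordinates}

Put $P_0=x_1^{(1)}$. Up to a constant, $s(P)=S_\Gamma(P,P_0)$ is the only
section of $\calL$ with a simple pole at $P_0$ and no other pole. It has
$\gh$ zeros $P_1,\ldots,P_\gh$, and
$\calL\simeq\mathcal O(P_1+\cdots+P_\gh-P_0)$. We say that the $P_k$ are
in general position if they are distinct, are not ramification points,
and do not lie above the marked points. This holds for generic $\calL$,
because a generic effective divisor of degree $\gh$ arises in this way.

Choose a local coordinate $z_k$ on $C$ near $\pi(P_k)$. The spectral
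Darboux coordinates are
\begin{equation}
  \lambda_k=z_k(\pi(P_k)),\qquad \mu_k=\frac{w}{dz_k}(P_k).
\end{equation}
We write $v(\lambda_k)$ for the value at $\pi(P_k)$ of the function $v$
belonging to $z_k$. On the sphere with a pole at $x_1=\infty$, the
section $s/\sqrt{dz}$ is a constant eigenvector of the leading
coefficient of $L$ at infinity. The $P_k$ are then the finite zeros of
one component of the left eigenvector of $L(z)$, as in the usual
definition.

Since $\calL(P_0)$ has only one independent section,
$\det(u_\alpha(P_k))\ne0$. By (\ref{holdiff}), the linear equations
\begin{equation}
  F(\lambda_k,\mu_k)=0\qquad(k=1,\ldots,\gh)
  \label{linear}
\end{equation}
for the $\gh$ free coefficients of $F$ then have a unique solution. Thus
$\lambda$ and $\mu$ determine $\Gamma$ and $\calL$ holomorphically, and
$(\lambda,\mu,t)$ are local coordinates on $\calM$.

\subsection{Canonical transformation}

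Consider
\begin{equation}
  f=s\sqrt{F_w}.
\end{equation}
It transforms as a differential of weight $n/2$ under a change of
coordinate on $C$. Up to signs, it has the multipliers of $\calL$.

\begin{lemma}
Up to an exact form,
\[
  \sum_\alpha a_\alpha\,\delta e_\alpha
  =\sum_k\mu_k\,\delta\lambda_k
  -\Bigl(\sum_k\mu_kv(\lambda_k)
     +\Bigl\langle\varepsilon\frac{f'}{f}\Bigr\rangle
     +\frac n2\langle v'w\rangle\Bigr)\delta t .
\]
\end{lemma}

\begin{proof}
We apply (\ref{bilinear}) to
\[
  \td\log f=\delta\log f+\Bigl(v\frac{f'}f+\frac n2v'\Bigr)\delta t .
\]
Its $\calB$-periods are $2\pi\ii\,\delta e_\alpha$, so the residues of
$w\,\td\log f$ sum to $-\sum_\alpha a_\alpha\delta e_\alpha$. There are
three kinds of points to examine.

At a ramification point, $f$ is $\hat\phi$ times the column of global
components of $s$. It is holomorphic and non-zero there. In the notation
of Lemma 4,
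\[
  \td\log f\;dz=\delta_\zeta\log f\;dz-(\delta_\zeta z)\,d\log f
\]
is holomorphic, so there is no residue.

At $P_k$, $f$ is $z_k-\lambda_k$ times a unit. The residue is
$\mu_k\bigl(v(\lambda_k)\delta t-\delta\lambda_k\bigr)$.

Above $x_j$, we have $f=\xi_j^\nu f_0$, where $\nu$ is constant and $f_0$
is a unit. Since $\dot T$ has no constant term,
\[
  \langle w\,\delta\log f\rangle=\langle T'\delta\log f_0\rangle
  =\delta\langle T'\log f_0\rangle
   +\Bigl\langle\dot T\frac{f'}f\Bigr\rangle\delta t .
\]
The remaining part of the residues at these points is
$\langle vwf'/f+nv'w/2\rangle\delta t$. Adding all contributions proves
the lemma.
\end{proof}

Combining Lemma 6 with (\ref{Hhat}), we obtain
\begin{equation}
  \Omega(\nabla)=\sum_k\delta\lambda_k\wedge\delta\mu_k
     +\delta H\wedge\delta t,
  \label{Omega-final}
\end{equation}
where
\begin{equation}
  H=\calH-\langle\varepsilon\eta\rangle+\frac n2\langle v'w\rangle
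    +\sum_k\mu_kv(\lambda_k)-\sum_j\Res_{x_j}v_j\chi,
  \qquad \eta=b-\frac{f'}{f}.
  \label{H}
\end{equation}

\section{Hamiltonian systems for spectral data}

\subsection{Cauchy kernel of spectral curve}

It remains to express $\eta$ and $\chi$ through $\lambda$ and $\mu$. To
this end we introduce
\begin{equation}
  \calK(P,Q)=S_\Gamma(P,Q)\,\frac{s(Q)}{s(P)} .
  \label{K}
\end{equation}
This is a function of $P$ and a differential in $Q$. In $Q$ it has simple
poles at $P$ and $P_0$, with residues $-1$ and $1$, and it vanishes at
$P_1,\ldots,P_\gh$. These properties determine it, because
$\det(u_\alpha(P_k))\ne0$. It can therefore be written without theta
functions, as follows.

For a point $P$ above $x$, define $\gamma_i(P)$ in the fibre of
$K(D)^{i-1}$ at $x$ by
\[
  \frac{F(x,W)}{W-w(P)}=\sum_{i=1}^n\gamma_i(P)\,W^{n-i}.
\]
Suppose that $x$ is neither $x_1$ nor a branch point. Choose sections
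$c_i$ of $K\otimes K(D)^{i-1}$ with simple poles at $x$ and $x_1$, whose
residues are $-\gamma_i(P)$ and $\gamma_i(P_0)$. They exist for $i\ge2$
because $H^1$ of this bundle vanishes, and for $i=1$ because
$\gamma_1=1$. Formula (\ref{holdiff}) then gives a differential
$\varphi_P$ whose only poles are simple poles at $P$ and $P_0$, with
residues $-1$ and $1$. Consequently
\begin{equation}
  \calK(P,Q)=\frac{1}{\det(u_\alpha(P_k))}
  \det\begin{pmatrix}
    \varphi_P(Q)&u_1(Q)&\cdots&u_\gh(Q)\\
    \varphi_P(P_1)&u_1(P_1)&\cdots&u_\gh(P_1)\\
    \vdots&\vdots&&\vdots\\
    \varphi_P(P_\gh)&u_1(P_\gh)&\cdots&u_\gh(P_\gh)
  \end{pmatrix}.
  \label{Kdet}
\end{equation}
In this ratio the $u_\alpha$ may be replaced by any basis of the
differentials (\ref{holdiff}). Formula (\ref{Kdet}) takes the place of
the elliptic interpolation formula of \cite{Ta}.

\subsection{Hamiltonians in spectral Darboux coordinates}

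By (\ref{K}), the regular part of $\calK(P,Q)$ at $Q=P$ is $b-s'/s$.
Hence
\begin{equation}
  \eta(P)=\lim_{Q\to P}\Bigl(\calK(P,Q)-\frac1{\xi(P)-\xi(Q)}\Bigr)
     -\frac12\frac{d}{d\xi}\log F_w(P).
  \label{eta}
\end{equation}
Moreover, $\calK(P,Q)\calK(Q,P)=S_\Gamma(P,Q)S_\Gamma(Q,P)$. Evaluating
(\ref{chi}) in the eigenframe therefore gives
\begin{equation}
  \chi(\xi)=\frac12\lim_{\tilde\xi\to\xi}\Bigl(
    \sum_{i,i'=1}^n\calK(\xi^{(i)},\tilde\xi^{(i')})\,
       \calK(\tilde\xi^{(i')},\xi^{(i)})
    +\frac n{(\xi-\tilde\xi)^2}\Bigr).
  \label{chiK}
\end{equation}
Every term of (\ref{H}) is now an explicit function of $\lambda$, $\mu$
and the times. This leads to our first result.

\begin{theorem}
Consider connections of any rank on a surface of any genus, with poles
and times as in Section II.1. Suppose that (\ref{generic}) holds, that
$\Gamma$ is smooth and unramified over the marked points, and that the
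$P_k$ are in general position. Then a family of such connections is
isomonodromic if and only if, for each time $t$,
\begin{equation}
  \frac{\rd\lambda_k}{\rd t}=\frac{\rd H}{\rd\mu_k},\qquad
  \frac{\rd\mu_k}{\rd t}=-\frac{\rd H}{\rd\lambda_k}.
  \label{hamilton}
\end{equation}
The Hamiltonian of $t$ is given by (\ref{H}), (\ref{eta}) and
(\ref{chiK}). In these formulae $\Gamma$ is the solution of the linear
equations (\ref{linear}), and $\calK$ is the determinant (\ref{Kdet}).
\end{theorem}

\begin{proof}
Contract (\ref{Omega-final}) with the velocity of an isomonodromic
family. By Lemma 1 the result is zero. The coefficients of $\delta\mu_k$
and $\delta\lambda_k$ give (\ref{hamilton}). Conversely, an isomonodromic
family passes through every point, and a solution of (\ref{hamilton}) is
determined by its initial value.
\end{proof}

If all $m_j$ are positive, the Laurent coefficients of $w$ at $x_j^{(i)}$
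are polynomials in the free coefficients of $F$. All the operations above
are then rational. Hence, for fixed times,
$H-\sum_k\mu_kv(\lambda_k)$ is a symmetric rational function of $\gh$
points of $T^*C$.

On the sphere, $\chi$ depends only on $\xi_j$ and the times, so the last
term of (\ref{H}) can be dropped. For the Schlesinger system of rank $n$,
the Hamiltonian of the pole $t_j$ is
$\sum_i\Res_{t_j^{(i)}}(\frac12w^2+w\eta)\,dz$.

\subsection{Hamiltonians in action-angle variables}

We return to (\ref{Hhat}). From (\ref{calH}) and
$\rd w/\rd a_\alpha=u_\alpha$ we get
$\rd\calH/\rd a_\alpha=-\langle\varepsilon u_\alpha\rangle$. By
(\ref{b}),
\begin{equation}
  \langle\varepsilon b\rangle
  =\sum_\alpha\frac{\rd\calH}{\rd a_\alpha}
     \frac{\rd\log\theta(e)}{\rd e_\alpha}.
  \label{first}
\end{equation}

To calculate $\chi$ we use Fay's identity \cite[Corollary 2.12]{Fay},
\[
  S_\Gamma(P,Q)S_\Gamma(Q,P)=-B_\Gamma(P,Q)
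  -\sum_{\alpha,\beta}u_\alpha(P)u_\beta(Q)
     \frac{\rd^2\log\theta(e)}{\rd e_\alpha\rd e_\beta}.
\]
Here $B_\Gamma$ is the fundamental bidifferential with vanishing
$\calA$-periods. We sum over all $P$ above $x$ and all $Q$ above
$\tilde x$. By (\ref{adapted}), the sum of $u_\alpha$ over the sheets is
$\sum_lU_{\alpha l}\omega_l$. The sum of $B_\Gamma$ has $n$ times the
singularity of the fundamental bidifferential $B_C$ of $C$. By
(\ref{adapted}) its $\calA^C$-periods vanish, so it equals $nB_C$. Put
$\rd_{U_l}=\sum_\alpha U_{\alpha l}\,\rd/\rd e_\alpha$. Then
\begin{equation}
  \chi=-\frac12\sum_{l,l'=1}^g\omega_l\,\omega_{l'}\,
     \rd_{U_l}\rd_{U_{l'}}\log\theta(e)
     +(\text{a term independent of $a$ and $e$}).
  \label{second}
\end{equation}

Finally, the function $V\bigl(\int^x\omega_l\bigr)$ on $C$ has vanishing
$\calA$-periods and has $\calB$-periods $\dot\tau_{ll'}$. Near $x_j$ it
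equals $v_j\omega_l$ plus a holomorphic function. The bilinear relation
on $C$ gives
\begin{equation}
  \sum_j\Res_{x_j}v_j\,\omega_l\,\omega_{l'}
  =-\frac{\dot\tau_{ll'}}{2\pi\ii}.
  \label{rauch}
\end{equation}
We insert (\ref{first})--(\ref{rauch}) in (\ref{Hhat}) and discard a
function of the times alone. The argument used for Theorem 1 then proves
the following.

\begin{theorem}
Suppose that (\ref{generic}) holds and that $\Gamma$ is smooth and
unramified over the marked points. Then a family is isomonodromic if and
only if, for each time $t$,
\[
  \frac{\rd e_\alpha}{\rd t}=\frac{\rd\widehat H}{\rd a_\alpha},\qquad
  \frac{\rd a_\alpha}{\rd t}=-\frac{\rd\widehat H}{\rd e_\alpha},
\]
where
\begin{equation}
  \widehat H=\calH
  -\sum_{\alpha=1}^{\gh}\frac{\rd\calH}{\rd a_\alpha}
     \frac{\rd\log\theta(e)}{\rd e_\alpha}
  -\frac1{4\pi\ii}\sum_{l,l'=1}^g\frac{\rd\tau_{ll'}}{\rd t}\,
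     \rd_{U_l}\rd_{U_{l'}}\log\theta(e).
  \label{Htheta}
\end{equation}
The theta function depends on $a$ and the times through the period
matrix of $\Gamma$.
\end{theorem}

The last term of (\ref{Htheta}) is absent if $t$ does not move the
complex structure of $C$. This covers all the equations of Jimbo, Miwa
and Ueno \cite{JMU}. The spectral curve then moves by the exact law
\begin{equation}
  \frac{\rd a_\alpha}{\rd t}
  =\sum_\beta\frac{\rd^2\log\theta(e)}{\rd e_\alpha\rd e_\beta}\,
     \frac{\rd\calH}{\rd a_\beta}.
  \label{law}
\end{equation}

\section{Relation to Calogero-Gaudin system}

\subsection{Hamiltonians for SU($n$)}

On a torus the customary $L$-matrix refers to a different connection
$\nabla^0$. Let $C=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, let $\kappa$ be
trivial, and let $\xi_j=z-t_j$. We assume $n\ge2$, $m_j\ge1$ and
$\Tr T_j=0$. Put $\rho=\vartheta_1'/\vartheta_1$, where $\vartheta_1$ is
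Jacobi's odd theta function. Then $\rho(z+1)=\rho(z)$ and
$\rho(z+\tau)=\rho(z)-2\pi\ii$.

Let $\bq=\diag(q_1,\ldots,q_n)$ be trace-free. We assume that no $q_i$,
and no difference of two of them, lies in the lattice. The sections of
$E$ are the vectors that satisfy
\[
  Y(z+1)=e^{c\bq}Y(z),\qquad Y(z+\tau)=e^{(c\tau+2\pi\ii)\bq}Y(z).
\]
Here $c$ is a constant, and $\tau$ may vary only if $c=0$. We take
$\nabla^0=d$ and $\nabla=d-L(z)\,dz$ with $\Tr L=0$. For simple poles,
$L(z)$ is the $L$-matrix of the SU($n$) Calogero-Gaudin system. The value
$c=0$ corresponds to writing it with $\vartheta_1$, as in \cite{KS}. The
value $c=-2\zeta(1/2)$, with the Weierstrass $\zeta$ function,
corresponds to writing it with the sigma function, as in \cite{Ta}. We
assume that $\Gamma$ is smooth.

We first show that $\Omega(\nabla^0)=0$. Put $\gamma=cz-\rho(z-t_1)$.
Then $e^{-\gamma\bq}Y$ is doubly periodic, so we may take
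$R_j=e^{-\gamma\bq}$. This gives
$X_j=-\gamma\,\delta\bq-(V\gamma)\,\bq\,\delta t$. Since $A^0=0$, Lemma 2
yields
\[
  \Omega(\nabla^0)=\frac12\sum_j\Res_{t_j}\Tr X_j\wedge X_j'
  =\Bigl(\sum_j\Res_{t_j}\gamma'\,V\gamma\Bigr)\,
     \delta t\wedge\Tr\bq\,\delta\bq .
\]
The periods of $\gamma$ do not depend on $t$. Hence $\gamma'\,V\gamma$ is
an elliptic function, and the sum of its residues vanishes.

Next we define the coordinates. The vector
$\mathbf e_n=(0,\ldots,0,1)^{T}$ spans a line subbundle $E_n$ of degree
zero. It defines a holomorphic section $s$ of
$\calL\otimes\pi^*E_n^{-1}$, which has
\[
  d=\gh-1=\frac12n(n-1)\deg D
\]
zeros $P_k=(\lambda_k,\mu_k)$. We assume that they are in general
position. This is again generic. Indeed, the effective divisors $\Delta$
of degree $d$ for which $\pi_*\mathcal O(\Delta)$ is a sum of distinct
line bundles of degree zero form a non-empty Zariski open set.

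Put $f=s\sqrt{F_w}$ and $\eta=b-f'/f$ as before, where $b$ is now the
diagonal part of the connection $d$ in the eigenframe. The product
$e^{\gamma q_n}f$ has the multipliers of $\calL$, and the proof of
Lemma 6 applies to it. The exponential factor adds the term
$\langle w\,\td(\gamma q_n)\rangle$ to the sum of residues. This term
and $\langle v'w\rangle$ both vanish, because the branches of $w$ sum to
$\Tr L=0$. Lemmas 5 and 6 therefore give (\ref{Omega-final}) with
\begin{equation}
  H=\calH-\langle\varepsilon\eta\rangle+\sum_{k=1}^d\mu_kv(\lambda_k).
  \label{HCG}
\end{equation}

We must check that $\lambda,\mu$ are coordinates. For fixed times, the
phase space is cut out of the space of pairs $(\Gamma,\calL)$ by the
conditions that $\Tr L=0$ and that $\det E$ be trivial. The variations
$\sum u_\alpha\delta a_\alpha$ of $w$ range over the kernel of the trace
map $\pi_*$ on holomorphic differentials. The variations of $e$ with
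$\Gamma$ fixed range over the annihilator of $\pi^*dz$. Since
$H^0(K_\Gamma)=\ker\pi_*\oplus\mathbb C\,\pi^*dz$, these two spaces are
dual, and each has dimension $d$. Thus
$\sum\delta\mu_k\wedge\delta\lambda_k=\sum\delta a_\alpha\wedge\delta e_\alpha$
is non-degenerate on a manifold of dimension $2d$. It follows that
$\lambda,\mu$ are local coordinates.

In particular, the $d$ linear equations $F(\lambda_k,\mu_k)=0$ determine
the trace-free spectral curve. A line of solutions would give a curve in
the phase space along which all $\lambda_k,\mu_k$ are constant.

\subsection{Expression through spectral data}

For $c=0$ there is a closed formula for $\eta$. Let $U$ be the single
column of (\ref{adapted}), where $\calA^C$ is the cycle $z\to z+1$.
Replacing $\bq$ by $\bq+xI$ replaces $e$ by $e+xU$, and leaves the matrix
of the eigenframe unchanged. The Szeg\H{o} kernel of the new bundle is
diagonal, with entries
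\[
  \frac{\vartheta_1'(0)\,\vartheta_1(q_i+x-z+\tilde z)}
       {\vartheta_1(q_i+x)\,\vartheta_1(z-\tilde z)} .
\]
Its connection matrix is therefore $-\rho(\bq+x)$. Let $\Pi(P)$ be the
spectral projector of $L(z)$. Applying (\ref{b}) to the new bundle gives
\[
  b-\sum_i\rho(q_i+x)\,\Pi_{ii}
  =-\sum_\alpha u_\alpha\,(\rd_\alpha\log\theta)(e+xU).
\]
The zeros of $\theta(e+xU)$ are the points $-q_i$ and their translates by
the lattice. Let $\ell$ be a loop in $\mathbb C/\mathbb Z$, running in
the positive direction, that passes above the points $-q_i-m\tau$
($m\ge0$) and below the points $-q_i+m\tau$ ($m\ge1$). Then
$\int_\ell\rho(q_i+x)\,dx=-\pi\ii$ for every $i$. Since $\Tr\Pi=1$,
integration over $\ell$ gives $b$ up to the constant $\pi\ii$.

The vector $e^*=e-q_nU$ represents the bundle
$\calL\otimes\pi^*E_n^{-1}=\mathcal O(P_1+\cdots+P_d)$, which has exactly
one independent section. By Riemann's theorem, $s(P)$ is proportional to
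$\theta(\int_Q^Pu-e^*)/\calE(P,Q)$ for a generic point $Q$. Hence
\begin{equation}
  \eta(P)=-\sum_\alpha u_\alpha(P)\int_\ell
     (\rd_\alpha\log\theta)(e+xU)\,dx
   -\frac{d}{dz}\log\frac{\theta\bigl(\int_Q^Pu-e^*\bigr)\sqrt{F_w(P)}}
        {\calE(P,Q)}-\pi\ii .
  \label{etaCG}
\end{equation}
The constant does not contribute to (\ref{HCG}), because $L$ and $T_j$
are trace-free. A shift of $x$ turns $e$ into $e^*$ in the integral.
Apart from the discrete choice of $\ell$, the right hand side thus
depends only on $\Gamma$ and the $P_k$.

The proof of Theorem 1 now yields the following.

\begin{theorem}
Under the assumptions of Section VI.1, the isomonodromic SU($n$)
Calogero-Gaudin system, with non-resonant poles of any order, is
equivalent to the Hamiltonian system (\ref{hamilton}) in the coordinates
$\lambda_k,\mu_k$ ($k=1,\ldots,d$). The Hamiltonians are (\ref{HCG}).
The times are the $t_j$, the irregular types and, if $c=0$, the modulus
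$\tau$. For $c=0$, $\eta$ is given by (\ref{etaCG}).
\end{theorem}

\subsection{Matrix form and rank two}

The Hamiltonians of $t_j$ and $\tau$ can also be written directly in
terms of $L(z)$. Put
\[
  h(z)=\sum_{i=1}^n\Bigl(\frac12w_i^2+w_i\eta_i\Bigr),\qquad
  J(z)=(\mathbf e_n,L\mathbf e_n,\ldots,L^{n-1}\mathbf e_n),
\]
where $i$ labels the sheets. The matrix $J$ is the product of the matrix
of the eigenframe, the matrix $\diag(s_i)$ and the Vandermonde matrix of
the $w_i$. Therefore
\[
  \Tr LJ'J^{-1}=\sum_iw_i\Bigl(-b_i+\frac{s_i'}{s_i}
     +\sum_{l\ne i}\frac{w_i'}{w_i-w_l}\Bigr).
\]
Pair the terms $(i,l)$ and $(l,i)$ in the double sum. It then becomes
$\frac12\sum_iw_i(\log F_w)_i'+\frac12(n-1)\Tr L'$, and the last term is
zero. Thus
\begin{equation}
  h=\frac12\Tr L^2-\Tr LJ'J^{-1}.
  \label{h}
\end{equation}
For $t=t_j$ we take $V=\rd/\rd t_j$. For $t=\tau$ we take
$V=\rd_\tau-(2\pi\ii)^{-1}\rho(z-t_1)\rd_z$, which is invariant under the
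lattice. Formula (\ref{HCG}) becomes
\begin{equation}
  H_{t_j}=\Res_{t_j}h,\qquad
  H_\tau=\frac1{2\pi\ii}\Bigl(\sum_j\Res_{t_j}\rho(z-t_1)\,h
     -\sum_k\mu_k\,\rho(\lambda_k-t_1)\Bigr).
\end{equation}

Let $n=2$. The points $P_k$ are then given by $L_{12}(\lambda_k)=0$ and
$\mu_k=L_{11}(\lambda_k)$, and (\ref{h}) reads
\begin{equation}
  h=\frac12\Tr L^2+L_{11}'-L_{11}\frac{L_{12}'}{L_{12}} .
  \label{h2}
\end{equation}
This is $-p_2(z)$ in the notation of \cite[Section VI]{Ta}. It is shown
there that the residues of $-p_2$ at the $t_j$ are the Hamiltonians of
the main theorem of that paper. For simple poles and fixed $\tau$,
Theorem 3 therefore returns that theorem.

Formula (\ref{h2}) holds on the sphere as well, and this allows a check
of the irregular terms in Theorem 1. For the Jimbo-Miwa matrix of the
second Painlev\'e equation \cite{JM}, $L_{11}-z^2$ is independent of $z$,
and $L_{12}$ is proportional to $z-\lambda$. We have $v=0$,
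$\dot T=\pm z/2$ and $w_\pm=\pm(z^2+t/2-\nu/z+\cdots)$. By (\ref{h2}),
$\eta_+-\eta_-=1/z-\lambda/z^2+O(z^{-3})$. Taking residues at infinity in
(\ref{H}) gives
\[
  H=\frac12\mu^2-\frac12\Bigl(\lambda^2+\frac t2\Bigr)^2
    +\Bigl(\nu-\frac12\Bigr)\lambda .
\]
Hence $\ddot\lambda=2\lambda^3+t\lambda+\frac12-\nu$, with the known
shift of the parameter by $\frac12$.

\section{Conclusion}

We have written isomonodromic deformations of any rank and genus as
Hamiltonian systems for the spectral curve and its line bundle. The line
bundle may be described either by a divisor or by a point of the
Jacobian. The correction to the isospectral Hamiltonian is given by the
Cauchy kernel in the first description and by the theta function in the
second.

The correction has the same short form in every rank. Let us replace $L$
and $T_j$ by $L/\hbar$ and $T_j/\hbar$. This does not change $\calK$,
$\eta$, $\chi$ or $e$. The Hamiltonians (\ref{H}) and (\ref{Htheta}),
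multiplied by $\hbar^2$, become polynomials in $\hbar$ of degree at most
two, with constant term $\calH$. The term of degree two can be dropped
when the complex structure of $C$ is fixed. Equation (\ref{law}) does not
change at all. It describes, for every value of $\hbar$, the motion of
the spectral curve that is studied in \cite{TaW,Kr} as $\hbar\to0$.

We have not treated ramified or resonant poles, leading coefficients with
repeated eigenvalues, or singular spectral curves. Nor have we described
the passage of a solution through the divisor $\theta(e)=0$, where
(\ref{generic}) fails.

\appendix
\numberwithin{equation}{section}

\section{Local calculations}

\subsection*{Proof of Lemma 2}

We drop the index $j$. For a matrix-valued one-form $B$ and a matrix $A$,
\begin{equation}
  \Tr B\wedge[A,B]=-2\Tr B\wedge BA .
  \label{cyclic}
\end{equation}

Put $B=G^{-1}\delta G$, so that $M=G(B+\delta T)G^{-1}$. Conjugation by
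$G$ turns $\nabla$ into $\rd_\xi-[T',\,\cdot\,]$. The term
$\Tr B\wedge B'$ has no residue, and $\delta T\wedge\delta T'=0$. By
(\ref{parts}), (\ref{cyclic}) and $\delta B=-B\wedge B$,
\begin{equation}
  \frac12\Res\Tr M\wedge\delta A
  =\Res\Tr(B\wedge B\,T'+B\wedge\delta T')
  =-\delta\Res\Tr T'B .
  \label{A1}
\end{equation}

For the other two terms we use (\ref{parts}), (\ref{cyclic}),
$\Tr A[A,X]=0$ and $\delta t\wedge\delta t=0$. They give
\begin{align*}
  \Res\Tr Z\wedge\delta A
   &=\Res\Tr(X\wedge\delta A+v\,\delta t\wedge A\,\delta A),\\
  \frac12\Res\Tr Z\wedge\nabla Z
   &=\Res\Tr\Bigl(\frac12X\wedge X'+X\wedge XA
       +v\,\delta t\wedge AX'\Bigr).
\end{align*}
The Maurer-Cartan equation for $X=R^{-1}\td R$ is
\begin{equation}
  \delta X+X\wedge X+v\,\delta t\wedge X'=0 .
  \label{MC}
\end{equation}
Hence the sum of the two preceding expressions is
\[
  -\delta\Res\Tr\Bigl(XA+\frac12vA^2\,\delta t\Bigr)
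  +\frac12\Res\Tr X\wedge X' .
\]
Together with (\ref{A1}), this proves Lemma 2.

\subsection*{Proof of (\ref{G})}

Let $m=m_j\ge1$. In the eigenframe $A=W+O$, where $W=\diag(w_i+b_i)$, and
$O$ is holomorphic and off-diagonal. We seek
$G=(I+B)e^{\Lambda+\Lambda_1}$, where $B$ is off-diagonal, $\Lambda_1$ is
diagonal, and both vanish at $\xi=0$. Since $\Lambda'+T'=W$, the equation
$G'=AG-GT'$ splits into
\[
  \Lambda_1'=(OB)_{\mathrm{diag}},\qquad
  B'-[W,B]=O+(OB)_{\mathrm{off}}-B\,(OB)_{\mathrm{diag}} .
\]
By non-resonance, $B\mapsto B'-[W,B]$ is a bijection from the
off-diagonal series that are $O(\xi^{m+l})$ onto those that are
$O(\xi^l)$, for every $l\ge0$. The second equation is therefore solved by
iteration, with $B=O(\xi^m)$. Then $\Lambda_1=O(\xi^{m+1})$, which proves
(\ref{G}). The argument also shows that (\ref{formal}) holds whenever the
branches of $w$ have the prescribed polar parts.

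\section{Variation of Szeg\H{o} kernel}

We prove Lemma 3. The calculation is a form of the familiar one for the
curvature of the determinant line bundle \cite{BS}.

Rescale the $\xi_j$ so that all local data are holomorphic for
$0<|\xi_j|\le1$. Let $\calV$ be the space of $N$-tuples of
$\mathbb C^n$-valued functions that are holomorphic on these punctured
discs. Split it as $\calV=\calV_+\oplus\calV_-$ into non-negative and
negative powers. Let $\mathcal W\subset\calV$ consist of the local
components of those sections of $E\otimes\kappa$ that are holomorphic off
the marked points.

For $y\in\calV_-$, the section
$\sum_j\Res_{\tilde x=x_j}S(x,\tilde x)y(\tilde x)$ has local components
$y+\hat ry$. Here $\hat r:\calV_-\to\calV_+$ is an integral operator with
a holomorphic kernel, whose diagonal blocks are the functions $r$ of
(\ref{szego}). By (\ref{generic}), $\mathcal W$ is the graph of $\hat r$.

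The operator $\td$, applied to global components, preserves holomorphy
off the marked points. In local components it becomes $\delta+\calD$,
where the $j$-th block of $\calD$ is
\[
  X_j+\delta t\,\Bigl(v_j\rd_{\xi_j}+\frac12v_j'\Bigr).
\]
By (\ref{MC}), $\delta\calD+\calD\wedge\calD=0$. Let $\calD_{-+}$ be the
component of $\calD$ that maps $\calV_+$ to $\calV_-$, and define the
other components likewise. Since $(\delta+\calD)(y+\hat ry)$ lies in
$\mathcal W$,
\begin{align*}
  \delta\hat r&=-\calD_{++}\hat r-\calD_{+-}
     +\hat r\,\calD_{--}+\hat r\,\calD_{-+}\hat r ,\\
  \delta\calD_{-+}&=-\calD_{-+}\wedge\calD_{++}
     -\calD_{--}\wedge\calD_{-+}.
\end{align*}

In the basis of monomials, the entries of $\hat r$, $\calD_{-+}$ and
$\calD_{+-}$ decay exponentially in both indices. Those of $\calD_{++}$
and $\calD_{--}$ grow at most linearly. The operator traces below
therefore converge absolutely and are cyclic in the graded sense.

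Put $\beta=\tr\calD_{-+}\hat r$. In $\delta\beta$, the two terms with
$\calD_{++}$ cancel directly. The two terms with $\calD_{--}$ cancel by
cyclicity. The term $\tr\calD_{-+}\hat r\wedge\calD_{-+}\hat r$ vanishes
for the same reason. Thus
\[
  \delta\beta=\tr\calD_{-+}\wedge\calD_{+-}.
\]

Write $X_j=\sum_lX_{j,l}\xi_j^l$. The part of this trace that is
quadratic in $X$ equals $\sum_j\sum_{l>0}l\Tr X_{j,-l}\wedge X_{j,l}$.
The part quadratic in $v$ contains $\delta t\wedge\delta t$ and vanishes.
For the mixed part, note that $v=\xi^{l+1}$ sends $\xi^m$ to
$(m+\frac{l+1}2)\xi^{m+l}$. These coefficients sum to zero over the $m$
for which exactly one of $m$ and $m+l$ is negative. Hence the mixed part
vanishes too, and
\begin{equation}
  \delta\beta=\frac12\sum_j\Res_{x_j}\Tr X_j\wedge X_j' .
  \label{B1}
\end{equation}

On the other hand, $\beta$ is the integral over the diagonal of the
kernel of $\calD\hat r$. Integrating the term with $v_j'$ by parts, we
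obtain
\begin{equation}
  \beta=\sum_j\Res_{x_j}\Tr\Bigl(X_jA^0
    +\frac12v_j\,(\rd_\xi r-\rd_{\tilde\xi}r)\big|_{\tilde\xi=\xi}\,
       \delta t\Bigr).
  \label{B2}
\end{equation}
By Lemma 2 and (\ref{B1}),
\[
  \Omega(\nabla^0)=-\delta\Bigl(\sum_j\Res_{x_j}
    \Tr\bigl(X_jA^0+\tfrac12v_j(A^0)^2\,\delta t\bigr)-\beta\Bigr).
\]
Inserting (\ref{B2}) and comparing with (\ref{chi}) proves Lemma 3.

\end{document}
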